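\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}

\title[Asymptotic covariances: an elementary proof]{An elementary proof of the asymptotic covariance formula for weakly stationary random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A_x)_{x\in\R^d}$ be a measurable, weakly stationary random field with covariance function $K$, and suppose that $w_t=\int_{\{|z|\le t\}}K(z)dz$ is regularly varying with index $\alpha>-1$. Maini found the limit of
\[
\frac{1}{t^dw_t}\Cov\left(\int_{tD}A_xdx,\int_{tL}A_ydy\right)
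\]
when $K$ is radial and $D,L$ are compact sets of finite perimeter, and when $K$ is arbitrary and $D,L$ are concentric balls.

We give a short, self-contained proof of the full theorem. It uses no result from the theory of regular variation or of sets of finite perimeter, only their definitions. The main step is a direct argument showing that $v(t)=t^\gamma w_t$, for a suitable $\gamma<1$, satisfies $v(s)\le v(u)$ whenever $s$ is large and $u\ge 2s$. Fubini's theorem and ordinary dominated convergence then give the limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and let $A=(A_x)_{x\in\R^d}$ be a real random field on a probability space $(\Omega,\mathcal F,\mathbb P)$. We suppose throughout that $A$ is \textbf{measurable}, jointly in $(\omega,x)$, and \textbf{weakly stationary}: the variables $A_x$ are square integrable, they have a common mean $m$, and
\[
\Cov(A_x,A_y)=K(x-y),\qquad x,y\in\R^d .
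\]
The \textbf{covariance function} $K$ is then bounded and measurable, so the \textbf{integral covariance function}
\begin{equation}\label{w}
w_t:=\int_{\{|z|\le t\}}K(z)dz,\qquad t>0,
\end{equation}
is continuous, and bounded on bounded intervals.

The subject of this note is the behavior, as $t\to\infty$, of
\begin{equation}\label{problem}
\Cov\left(\int_{tD}A_xdx,\int_{tL}A_ydy\right),\qquad D,L\subseteq\R^d\text{ compact}.
\end{equation}
Maini \cite{Maini} showed that, for a large class of sets, regular variation of $w$ alone determines the \textbf{asymptotic covariances}, that is, the limits of \eqref{problem} after normalization. Our aim is to prove his theorem in a simpler way.

\subsection{Classical assumptions and existing literature}

Two situations are classical. In the first, $K$ is integrable, as in the Breuer--Major theorem \cite{BM}. In the second, $K$ is radial and regularly varying with index in $(-d,0)$, as in the work of Dobrushin and Major \cite{DM}. In both, $w$ is regularly varying, provided that $\int K\neq0$ in the first. The hypothesis on $w$ also admits oscillating covariances. For instance, the square of Berry's random wave in the plane has covariance proportional to $J_0(|z|)^2$. This function is neither integrable nor regularly varying, yet $w_t\sim ct$ with $c>0$. Applications to central limit theorems are given in \cite{Maini}, and related hypotheses are used in \cite{MRZ}.

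Later work on variances and covariances includes the spectral criteria of \cite{Gass} and the results on hyperuniform random measures in \cite{ALMO,JS,KY}. These have different hypotheses, and we know of no proof of Theorem \ref{main} below other than that of \cite{Maini}.

That proof writes \eqref{problem} as an integral of $l\mapsto w_{lt}$ against the derivative of a cross covariogram. We keep this reduction. To justify it and to pass to the limit, \cite{Maini} imports two results:
\begin{itemize}
\item Galerne's characterization of finite perimeter through the covariogram \cite[Theorem 14]{Galerne};
\item Potter's theorem \cite[Theorem 1.5.6]{BGT}, which is derived there from Karamata's representation theorem, itself a consequence of the uniform convergence theorem.
\end{itemize}
The passage to the limit could also be delegated to an Abelian theorem for Mellin convolutions (see \cite{ABT} and \cite[Section 4.1]{BGT}), but this rests on the same theory. The proof given here needs none of these results.

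\subsection{Main result}

We write $\Vol$ for Lebesgue measure, $d\theta$ for surface measure on $S^{d-1}$ (counting measure if $d=1$), and $\omega_{d-1}$ for its total mass. The \textbf{perimeter} of a compact set $D$ is
\begin{equation}\label{per}
\Per(D):=\sup\left\{\int_D\operatorname{div}\phi(x)\,dx:\ \phi\in C^1_c(\R^d,\R^d),\ \|\phi\|_\infty\le1\right\},
\end{equation}
and the \textbf{cross covariogram} of two compact sets $D,L$ is
\[
g_{D,L}(z):=\Vol(D\cap(L+z))=\int_D\mathbf 1_L(x-z)dx,\qquad z\in\R^d.
\]
We say that $w$ is \textbf{regularly varying} with index $\alpha$ if
\begin{equation}\label{rv}
w_t>0\ \text{ for large }t,\qquad\text{and}\qquad \lim_{t\to\infty}\frac{w_{lt}}{w_t}=l^\alpha\ \text{ for every }l>0 .
\end{equation}
This is a restatement of the condition that $t^{-\alpha}w_t$ be slowly varying. The sets are subject to one of two assumptions.

\medskip
\noindent\textbf{Case 1.} $K$ is radial, and $D,L$ are compact sets of finite perimeter.

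\smallskip
\noindent\textbf{Case 2.} $K$ is arbitrary, and $D,L$ are closed balls with the same center.
\medskip

\begin{theorem}[Maini {\cite[Theorem 1]{Maini}}]\label{main}
Let $A$ be a measurable, weakly stationary random field on $\R^d$ for which \eqref{rv} holds with $\alpha\in(-1,d]$. In Case 1 and in Case 2,
\begin{equation}\label{limit}
\lim_{t\to\infty}\Cov\left(\frac{\int_{tD}A_xdx}{t^{d/2}w_t^{1/2}},\frac{\int_{tL}A_ydy}{t^{d/2}w_t^{1/2}}\right)
=\frac1{\omega_{d-1}}\int_{S^{d-1}}d\theta\int_0^\infty\left(-\frac{d}{dl}g_{D,L}(l\theta)\right)l^\alpha\,dl .
\end{equation}
\end{theorem}

\begin{remark}[\textbf{Comparison with the original proof}]
There are three simplifications, of which the first is the main one.
\begin{enumerate}
\item Potter's bound controls $w_{lt}/w_t$ only for $l>X/t$, with $X$ a large constant. In \cite{Maini} the integral is therefore split at $X/t$, the first piece is estimated through the further fact that $tw_t\to\infty$, and the generalized dominated convergence theorem is applied. We obtain directly from \eqref{rv} one integrable majorant for the whole range of $l$ (Proposition \ref{majorant}).
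\item In \cite{Maini} the increments of $g_{D,L}$ are compared with those of $g_{D,D}$, to which Galerne's theorem is applied. We read the Lipschitz bound off \eqref{per} with one test field (Proposition \ref{lip}).
\item One spherical average gives the same computation in both cases.
\end{enumerate}
\end{remark}

\begin{remark}[\textbf{Origin of the ideas}]
Formula \eqref{reduction} below is due to Maini. The statements of Propositions \ref{lip} and \ref{majorant} are known: the first is derived in \cite{Maini} from \cite{Galerne}, and the second is a weak form of Potter's bound. The proof of Proposition \ref{lip} is the usual smoothing argument for functions of bounded variation \cite[Chapter 3]{AFP}. The choice of a point outside two sets of small measure, in the proof of Proposition \ref{majorant}, comes from the classical proofs of the uniform convergence theorem and its variants; see Delange \cite{Delange}, Csisz\'ar and Erd\H os \cite{CE}, and \cite[Section 1.2 and Chapter 2]{BGT}. We apply this device to the order of the values of a function instead of their ratios. The resulting inequality has no error term, so it can be iterated without loss, and neither uniform convergence nor a representation formula is needed.
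\end{remark}

\subsection{Plan of the paper}
Section \ref{prelim} proves three preliminary facts, on the functionals, on cross covariograms and on regular variation. Section \ref{proof} deduces Theorem \ref{main}.

\section{Preliminaries for the proof of Theorem \ref{main}}\label{prelim}

\subsection{Well-posedness and the covariance formula}

\begin{proposition}\label{fubini}
For compact $D,L\subseteq\R^d$ and $t>0$, the integrals in \eqref{problem} are almost surely defined and are square integrable, and
\[
\Cov\left(\int_{tD}A_xdx,\int_{tL}A_ydy\right)=t^d\int_{\R^d}K(z)\,g_{D,L}(z/t)\,dz .
\]
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, $\E|(A_x-m)(A_y-m)|\le K(0)$. Hence $\int_{tD}|A_x-m|dx$ has second moment at most $K(0)\Vol(tD)^2$, and likewise for $L$. By Fubini's theorem and the substitution $y=x-z$, the covariance equals
\[
\int_{tD}\int_{tL}K(x-y)\,dy\,dx=\int_{\R^d}K(z)\Vol(tD\cap(tL+z))\,dz ,
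\]
and the last volume is $t^dg_{D,L}(z/t)$.
\end{proof}

\subsection{Cross covariograms}

\begin{proposition}\label{lip}
If $D,L$ are compact and $\Per(D)<\infty$, then $g_{D,L}$ is $\Per(D)$-Lipschitz.
\end{proposition}

\begin{proof}
For $f\in C^1_c(\R^d)$ with $0\le f\le1$, put $G_f(z):=\int_Df(x-z)dx$. This function is $C^1$, and its derivative at $z$ in the direction $\theta\in S^{d-1}$ is $\int_D\operatorname{div}\phi$, where $\phi(x)=-f(x-z)\theta$. By \eqref{per}, $G_f$ is $\Per(D)$-Lipschitz. Now let $f$ run through mollifications of $\mathbf 1_L$. Then $|G_f-g_{D,L}|\le\|f-\mathbf 1_L\|_{L^1}\to0$, and the Lipschitz bound passes to the limit.
\end{proof}

\subsection{Regularly varying functions}

\begin{proposition}\label{majorant}
Assume \eqref{rv} with $\alpha>-1$, and fix $\gamma\in[0,1)$ with $\alpha+\gamma>0$. For each $R>0$ there is $C<\infty$ such that, for all large $t$,
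\[
|w_{lt}|\le C\,l^{-\gamma}w_t,\qquad 0<l\le R .
\]
\end{proposition}

\begin{proof}
Put $v(t):=t^\gamma w_t$, and consider the points whose values are out of order with $v(t)$:
\[
E_t:=\{x\in(0,4t]:\ (x-t)(v(x)-v(t))<0\}.
\]
For fixed $l>0$ we have $v(lt)/v(t)\to l^{\alpha+\gamma}$. Since $\alpha+\gamma>0$, this gives $lt\notin E_t$ for large $t$. By bounded convergence, $\Vol(E_t)/t=\int_0^4\mathbf 1_{E_t}(lt)dl\to0$. Choose $T>0$ such that $v(t)>0$ and $\Vol(E_t)<t/3$ for all $t\ge T$.

Let $s\ge T$ and $2s\le u\le4s$. Then
\[
\Vol(E_s\cup E_u)<\frac{s+u}3\le u-s ,
\]
so some $x\in(s,u)$ lies in neither set, which means that $v(s)\le v(x)\le v(u)$. Every number in $[2,\infty)$ is a product of numbers in $[2,4]$, and so
\begin{equation}\label{mono}
0<v(s)\le v(u)\qquad\text{whenever } s\ge T\text{ and }u\ge2s .
\end{equation}

As $v$ is bounded on $(0,T]$, there is $C_0\ge1$ with $|v|\le C_0v(T)$ on that interval. With \eqref{mono}, this gives $|v(s)|\le C_0v(u)$ whenever $u\ge2T$ and $0<s\le u/2$. Take $s=lt$ and $u=2Rt$, with $t\ge T/R$. Then
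\[
|w_{lt}|=(lt)^{-\gamma}|v(lt)|\le C_0(lt)^{-\gamma}v(2Rt)=C_0(2R)^\gamma\,l^{-\gamma}w_{2Rt},
\]
and $w_{2Rt}/w_t$ has a finite limit by \eqref{rv}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}
Write $g=g_{D,L}$ and fix $R>\operatorname{diam}(D\cup L)$, so that $g(z)=0$ for $|z|\ge R$. In both cases $\Per(D)<\infty$; for a ball this is the divergence theorem. By Proposition \ref{lip}, each function $l\mapsto g(l\theta)$ is the integral of its derivative, which is bounded by $\Per(D)$. Define the bounded function\footnote{For joint measurability in $(l,\theta)$, take the derivative to be $\limsup_{n}n\,[g((l+1/n)\theta)-g(l\theta)]$.}
\[
\psi(l):=\frac1{\omega_{d-1}}\int_{S^{d-1}}\left(-\frac d{dl}g(l\theta)\right)d\theta .
\]
By Fubini's theorem, the right side of \eqref{limit} is the absolutely convergent integral $\int_0^R\psi(l)l^\alpha dl$, and the spherical mean of $g$ is
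\[
\bar g(r):=\frac1{\omega_{d-1}}\int_{S^{d-1}}g(r\theta)d\theta=\int_0^R\psi(l)\mathbf 1_{\{r\le l\}}dl,\qquad r\ge0 .
\]

One of $K$ and $g$ is radial: $K$ in Case 1, and $g$ in Case 2. Polar coordinates therefore show that $g(z/t)$ can be replaced by $\bar g(|z|/t)$ in Proposition \ref{fubini}. By Fubini's theorem and \eqref{w},
\begin{equation}\label{reduction}
\begin{aligned}
\frac1{t^dw_t}\Cov\left(\int_{tD}A_xdx,\int_{tL}A_ydy\right)
&=\frac1{w_t}\int_{\R^d}K(z)\int_0^R\psi(l)\mathbf 1_{\{|z|\le lt\}}\,dl\,dz\\
&=\int_0^R\psi(l)\,\frac{w_{lt}}{w_t}\,dl .
\end{aligned}
\end{equation}
The last integrand tends to $\psi(l)l^\alpha$ by \eqref{rv}. By Proposition \ref{majorant}, for large $t$ it is bounded in absolute value by $C\Per(D)\,l^{-\gamma}$, which is integrable on $(0,R)$ because $\gamma<1$. Dominated convergence gives \eqref{limit}.
\end{proof}

\begin{remark}[\textbf{Hypotheses used}]
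Besides \eqref{rv} with $\alpha>-1$, the proof requires only that $D,L$ be compact, that $D$ have finite perimeter, and that $K$ or $g_{D,L}$ be radial. In particular, in Case 1 the set $L$ may have infinite perimeter.
\end{remark}

\end{document}
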